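\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\isom}{\overset{\sim}{\rightarrow}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\DdR}{\mathbf{D}_{\mathrm{dR}}}
\newcommand{\Dcris}{\mathbf{D}_{\mathrm{cris}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Det}{Det}

\title[Rank one local $\varepsilon$-isomorphisms]{Local $\varepsilon$-isomorphisms for rank one $(\varphi,\Gamma)$-modules via an explicit cocycle.}
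\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of Nakamura's theorem that the local $\varepsilon$-conjecture holds for families of rank one $(\varphi,\Gamma)$-modules over the Robba ring. Kato's theorem on rank one Galois representations, which is an input of the original proof, is obtained at the same time. The $\varepsilon$-isomorphism is given by one explicit $1$-cocycle, and its properties follow from two residue computations and continuity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction.}

\subsection{Introduction}
Kato's local $\varepsilon$-conjecture \cite{Ka93b}, \cite{FK06} predicts that the local factors at $p$ in the functional equations of $L$-functions vary continuously in families $(\Lambda,T)$ of $p$-adic representations of $G_{\Qp}$. Using the finiteness theorems of Kedlaya--Pottharst--Xiao \cite{KPX14}, Nakamura \cite{Na17} extended it to families $(A,M)$ of $(\varphi,\Gamma)$-modules over the Robba ring. A pair $(B,N)$ of either kind has a fundamental line $\Delta_B(N)$. The conjecture asks for a unique system of trivializations
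$$\varepsilon_{B,\zeta}(N):\mathbf{1}_B\isom\Delta_B(N),$$
depending on a basis $\zeta$ of $\Zp(1)$. They should respect base change, exact sequences, duality and the functor $\mathbf{D}_{\mathrm{rig}}$. At de Rham points they should be given by the Bloch--Kato exponential and the local factors. We reprove the main theorem of \cite{Na17}.

\begin{thm}[Theorem \ref{main}]
For every prime $p$, the local $\varepsilon$-conjecture holds for all pairs $(\Lambda,T)$ and $(A,M)$ of rank one.
\end{thm}

For the pairs $(\Lambda,T)$ this is due to Kato \cite{Ka93b}; a detailed proof is in \cite{Ve13}. Nakamura quotes that result. For $(A,M)$ he builds the trivialization from analytic Iwasawa cohomology, the Colmez transform and a chain of isomorphisms of determinants. He then proves explicit reciprocity laws in weights $0$ and $1$, transports them to the other weights by a differential operator, and treats the exceptional characters through the case of $\Qp(1)$. This method was carried over to the Lubin--Tate setting in \cite{MSVW}, and its differential step to higher rank in \cite{IN24}.

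The proof below uses neither Kato's theorem nor Iwasawa cohomology, Fourier transforms or the differential operator. For odd $p$ and a sufficiently general character $\delta$, the $\varepsilon$-isomorphism of $\R(\delta)=\R\e_\delta$ is the map sending the class
$$z_\delta=c\,\bigl[(\varphi-1)^{-1}w,\ (\gamma-1)^{-1}w\bigr],\qquad w=(1+\pi)^{-1}\e_\delta,$$
to $\e_\delta$. Here $c$ is a constant, the first inverse is taken among power series, and the second in the kernel of $\psi$. There are three steps.
\begin{itemize}
\item[(1)] In a universal family, integral or analytic, $z_\delta$ is defined outside codimension two, so it extends to a section of the inverse determinant of cohomology. A residue computation shows that it pairs to $1$ with the corresponding section for the Tate dual. This one identity shows that the section is a basis, and it is also the duality condition.
\item[(2)] In weights $k\leq0$, the de Rham condition amounts to reading off a Taylor coefficient of $(1+\pi)^{-1}=e^{-t}$. The weights $k\geq1$ follow from (1).
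\item[(3)] The de Rham $\varepsilon$-isomorphism is analytic under unramified twist. The exceptional characters therefore follow by continuity.
\end{itemize}

\begin{rem}
Several ingredients are borrowed. The class $z_\delta$ is a form of the inverse of the Coleman map, and cocycles of this shape occur in \cite{CC99}, \cite{Ben00}, \cite{Ber03}. Our way of inverting $\gamma-1$ is that of \cite{He98}, \cite{CC98}. Proposition \ref{duality} is a rank one form of Perrin-Riou's reciprocity law, which is treated by residues in \cite{Ben00}, \cite{Co10}. Formula (\ref{kato}) is Kato's formula for the dual exponential (\cite{Ka93a}, \cite{Na14}). The use of density comes from \cite{Na17}, and step (3) was suggested by the use of complexes for the Bloch--Kato sequence in \cite{FK06}. Apart from the idea of density, we take from \cite{Na17} only the constructions needed to state the theorem.
\end{rem}

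\begin{rem}
One normalization needs care. The theorem holds for exactly one of the two signs of Tate's trace map. We use that sign. It is the one attributed to Kato in the appendix of \cite{Na17}, and is opposite to the one adopted there. Remark \ref{sign} shows that this choice is forced, and gives the equivalent statement for the other sign.
\end{rem}

\subsection{Structure of the paper}
In \S2 we list the general results that we use and describe the exponential maps by cocycles. In \S3 we recall the fundamental line and the de Rham $\varepsilon$-isomorphism, and state the theorem. The proof is in \S4: step (1) in \S4.1, and steps (2) and (3) in \S4.2.

\subsection{Notation}
The letter $L$ denotes a finite extension of $\Qp$, and $L_n=L\otimes_{\Qp}\Qp(\mu_{p^n})$. The letter $A$ denotes a $\Qp$-affinoid algebra, and $\Lambda$ a complete noetherian semi-local ring whose quotient by the Jacobson radical $\mathfrak m$ is finite of $p$-power order.

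Let $\chi:\Gamma=\mathrm{Gal}(\Qp(\mu_{p^\infty})/\Qp)\isom\Zp^\times$ be the cyclotomic character. Let $\Sigma\subset\Gamma$ be trivial if $p$ is odd and of order two if $p=2$. Fix $\gamma\in\Gamma$ generating $\Gamma/\Sigma$ topologically, and put
$$c=\frac{(p-1)\log\chi(\gamma)}{p\,|\Sigma|}\in\Zp^\times .$$

A basis $\zeta=(\zeta_{p^n})_n$ of $\Zp(1)$, also written $\e_1$, determines a variable $\pi$ of the Robba ring $\R_A$, with $\varphi(1+\pi)=(1+\pi)^p$ and $\sigma(1+\pi)=(1+\pi)^{\chi(\sigma)}$ for $\sigma\in\Gamma$. Put $t=\log(1+\pi)$. Changing $\zeta$ to $\zeta^a$ changes $1+\pi$ to $(1+\pi)^a$ and $t$ to $at$. Let $\R_A^+\subset\R_A$ be the ring of power series converging on the open unit disc, and $\mathcal E_L^\dagger\subset\R_L$ the ring of series with bounded coefficients. Put $\mathcal O_{\mathcal E,\Lambda}=\varprojlim_n(\Lambda/\mathfrak m^n)((\pi))$. The operator $\psi$ sends $\sum_{i=0}^{p-1}(1+\pi)^i\varphi(f_i)$ to $f_0$.

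The identity character of $\Qp^\times$ is denoted by $x$, the absolute value by $|x|$, and the unramified character sending $p$ to $\lambda$ by $\mu_\lambda$. The reciprocity map is normalized so that $\chi$ corresponds to $x|x|$. We put $\delta^*=\delta^{-1}x|x|$.

\section{Cohomology and Bloch--Kato exponential in rank one}

\subsection{Cohomology of $(\varphi,\Gamma)$-modules}
A \emph{pair} $(B,N)$ is either $(\Lambda,T)$, with $T$ an invertible $\Lambda$-module carrying a continuous linear action of $G_{\Qp}$, or $(A,M)$, with $M$ a rank one $(\varphi,\Gamma)$-module over $\R_A$. Put $N^*=N^\vee(1)$.

A pair determines a continuous character $\delta:\Qp^\times\to B^\times$ and an invertible $B$-module $\LL(N)$, on which $\varphi$ acts by $\delta(p)$ and $\Gamma$ by $\delta\circ\chi$. For $M$, this is the classification of \cite[\S6]{KPX14}: $\LL(M)$ is the corresponding eigenspace of $M$, and $M=\R_A\otimes_A\LL(M)$. For $T$, the character comes from class field theory, and $\LL(T)$ is the module of invariants of $W(\overline{\mathbb F}_p)\widehat\otimes_{\Zp}T$ under $\ker\chi$. The $(\varphi,\Gamma)$-modules attached to $T$ are
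$$\mathbf D(T)=\mathcal O_{\mathcal E,\Lambda}\otimes_\Lambda\LL(T),\qquad \mathbf D_{\mathrm{rig}}(T\otimes_\Lambda A)=\R_A\otimes_\Lambda\LL(T).$$
When $\LL(N)$ is free, $\e_\delta$ denotes a basis, and $\e_{\delta^*}$ the basis of $\LL(N^*)$ with $\e_{\delta^*}\e_\delta=\e_1$. We then write $M=\R_A(\delta)$ and $M^+=\R_A^+\e_\delta$.

For a module $X$ with commuting actions of $\varphi$ and $\Gamma$, let
$$C(X)=\bigl[X^\Sigma\xrightarrow{(\gamma-1,\ \varphi-1)}X^\Sigma\oplus X^\Sigma\xrightarrow{(a,b)\mapsto(\varphi-1)a-(\gamma-1)b}X^\Sigma\bigr]$$
in degrees $0,1,2$. Let $C(T)$ be the complex of continuous $G_{\Qp}$-cochains. We write $\HH^i(-)$ for the cohomology of $C(-)$. The following results are standard.

\begin{thm}\label{known}
\ 
\begin{itemize}
\item[(1)] \textup{(\cite[\S4.4]{KPX14}; for $T$, Tate's theorems, see \cite[\S1.6]{FK06}.)} The complex $C(N)$ is perfect in degrees $[0,2]$, has Euler characteristic $-1$, and commutes with derived base change. The cup product and the trace give $C(N)\isom\mathbf R\mathrm{Hom}_B(C(N^*),B)[-2]$. Moreover $\HH^2(T)\cong T(-1)_{G_{\Qp}}$.
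\item[(2)] \textup{(\cite[Theorem 2.8]{Po13}.)} For a continuous map $\Lambda\to A$ there is a functorial isomorphism $C(T)\otimes^{\mathbf L}_\Lambda A\isom C(\mathbf D_{\mathrm{rig}}(T\otimes_\Lambda A))$, compatible with duality.
\item[(3)] \textup{(\cite{He98}, \cite[\S2]{Li08}.)} If $\Lambda$ is finite over $\Zp$, then $\HH^i(T)\cong\HH^i(\mathbf D(T))$ functorially. For $\Lambda=\mathcal O_L$, a cocycle with coefficients in $\mathcal E_L^\dagger$ defines the same class in $\HH^i(T)[1/p]$ through this isomorphism as through \textup{(2)}.
\item[(4)] \textup{(\cite[Proposition 2.1]{Co08}, \cite[\S6]{KPX14}.)} One has $\HH^0(\R_L(\delta))=0$ unless $\delta=x^{-i}$ with $i\geq0$.
\item[(5)] \textup{(\cite[Theorem 3.1.1]{KPX14}, \cite[Proposition II.6.1]{CC98}.)} The operator $\gamma-1$ is bijective on $M^{\psi=0}$ and on $(\mathcal E_L^\dagger\e_\delta)^{\psi=0}$.
\end{itemize}
\end{thm}

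We need the duality in explicit form (\cite{He01}, \cite{Ben00}). Regard $F=f\e_1\in\R_A(1)$ as the differential $f\,dt=f\,d\pi/(1+\pi)$, and let $\Res F$ be its coefficient of $d\pi/\pi$. Define $\Res_nF$ in the same way when $f$ is analytic on the annulus $|\zeta_{p^n}-1|<|\pi|<|\zeta_{p^{n+1}}-1|$, where $n\geq0$. These residues are $\Gamma$-invariant, and for $n\geq1$
\begin{equation}\label{res}
\Res_n\varphi(F)=\Res_{n-1}F,\qquad \Res_n\bigl((1+\pi)^a\varphi(F)\bigr)=0\quad(a\in\Zp^\times).
\end{equation}
Indeed, pull-back by $\pi\mapsto\varphi(\pi)$ multiplies both $dt$ and residues by $p$, and the substitution $1+\pi\mapsto\zeta_p(1+\pi)$ preserves residues. The same formulae hold with $\Res$ in place of $\Res_n$ and $\Res_{n-1}$. Taking $f=\pi^i$, we see that they also hold over $\mathcal O_{\mathcal E,\Lambda}$.

The Tate pairing of $y\in\HH^i(M^*)$ and $z\in\HH^{2-i}(M)$ is
\begin{equation}\label{trace}
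\langle y,z\rangle=\tr(y\cup z),\qquad \tr=-\frac{1}{c\,|\Sigma|}\Res .
\end{equation}
As in \cite{Na17}, the cup product is $y\cup z=yz$ for $i=0$, and $(a',b')\cup(a,b)=a'\gamma(b)-b'\varphi(a)$ for $i=1$. The pairing is graded commutative and independent of $\zeta$. If $(a,b)$ is a $1$-cocycle of $M$ and $f\in M^*[1/t]$, then expanding and using $(\varphi-1)a=(\gamma-1)b$ gives
\begin{equation}\label{leibniz}
\bigl((\gamma-1)f,(\varphi-1)f\bigr)\cup(a,b)=(\gamma-1)(fb)-(\varphi-1)(fa).
\end{equation}

\subsection{Bloch--Kato exponential}
The de Rham modules of rank one are the $M=\R_L(\delta)$ with $\delta=\eta x^k$, where $\eta$ is locally constant and $k\in\mathbb Z$. We call $k$ the weight. Then $M^*$ has weight $1-k$. For $n\geq0$ define the $\Gamma$-equivariant map
$$\iota_n:M^+[1/t]\to L_n((t))\e_\delta,\qquad f(\pi)\e_\delta\mapsto\delta(p)^{-n}f(\zeta_{p^n}e^{t/p^n}-1)\e_\delta .$$
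One has $\iota_{n+1}\circ\varphi=\iota_n$.

The space $\DdR(M)=(L_\infty t^{-k}\e_\delta)^\Gamma$ is a line. Its subspace $\DdR^0(M)$ is the whole line if $k\leq0$ and zero if $k\geq1$. Put $t_M=\DdR(M)/\DdR^0(M)$. The space $\Dcris(M)=M[1/t]^\Gamma$ is zero if $\eta$ is ramified. Otherwise it is $Lt^{-k}\e_\delta=\DdR(M)$, with $\varphi$ acting by $\eta(p)$. The pairing of $y'\in\DdR(M^*)$ and $y\in\DdR(M)$ is defined by $y'y=[y',y]_{\dR}\,t^{-1}\e_1$.

The maps $\exp$ and $\exp_f$ are the connecting maps of the Bloch--Kato fundamental sequence (\cite{BK90}, \cite{Na14}, \cite[\S2.2]{Na17}). We take their description by cocycles as the definition. Let $y\in\DdR(M)$, $y'\in\Dcris(M)$, and let $n$ be any large integer. By Lazard's interpolation theorem \cite{La62} there is $\tilde y\in M^+[1/t]^\Sigma$ with
$$\iota_m(\tilde y)\equiv y+\sum_{n<l\leq m}\iota_l(\varphi^ny')\pmod{L_m[[t]]\e_\delta}\qquad\text{for all }m\geq n.$$
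Then
\begin{equation}\label{exp}
\exp(y)+\exp_f(y')=\bigl[(\gamma-1)\tilde y,\ (\varphi-1)\tilde y+\varphi^ny'\bigr]\in\HH^1(M).
\end{equation}
This cocycle has no poles in the region $|\zeta_{p^n}-1|<|\pi|<1$.

\section{Local $\varepsilon$-conjecture in rank one}

\subsection{Determinant functor}
We use the determinants of \cite{KM76} with the conventions of \cite[\S3.1]{Na17}. Concretely, let $P$ be a bounded complex of finite projective modules and $V$ a finite projective module. A trivialization of $\Det(P)\boxtimes\Det(V)$, or equivalently an isomorphism $\Det(P)^{-1}\isom\Det(V)$, is an isomorphism between the determinants of $P^{\mathrm{odd}}$ and $P^{\mathrm{even}}\oplus V$. Thus any isomorphism $P^{\mathrm{odd}}\isom P^{\mathrm{even}}\oplus V$ \emph{represents} one.

An acyclic complex is a direct sum of acyclic two-term complexes. Its canonical trivialization is represented by the sum of their differentials, each being inverted if it starts in even degree. A module occurring both in odd and in even degree is \emph{cancelled} by means of its identity map.

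\subsection{Fundamental lines}
Put $\mathcal H(N)=\Det_B(C(N))^{-1}$, an invertible module of degree one. The fundamental line is $\Delta_B(N)=\mathcal H(N)^{-1}\boxtimes(\LL(N),1)$. We regard its trivializations as isomorphisms $\mathcal H(N)\isom\LL(N)$. The modules $\mathcal H$ and $\LL$ commute with base change and with $\mathbf D_{\mathrm{rig}}$. Duality gives perfect pairings
$$\langle\,,\rangle:\mathcal H(N^*)\times\mathcal H(N)\to B,\qquad \LL(N^*)\times\LL(N)\to B\e_1 .$$
On an open set where $C(N)$ is an invertible module placed in degree one, $\mathcal H(N)$ equals $\HH^1(N)$ and the first pairing is the Tate pairing.

\subsection{de Rham $\varepsilon$-isomorphism}
Let $M=\R_L(\delta)$ with $\delta=\eta x^k$. The Bloch--Kato sequence of $M$ and the transpose of that of $M^*$ form the exact sequence
\begin{multline}\label{long}
0\to\HH^0(M)\to\Dcris(M)\xrightarrow{(1-\varphi,\,1)}\Dcris(M)\oplus t_M\xrightarrow{\exp_f+\exp}\HH^1(M)\\
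\to\Dcris(M^*)^\vee\oplus\DdR^0(M)\to\Dcris(M^*)^\vee\to\HH^2(M)\to0.
\end{multline}
Transposes are taken by means of $z\mapsto\langle-,z\rangle$ and $y\mapsto[-,y]_{\dR}$. (In rank one, exactness is also a by-product of \S4.2.) Place $\HH^0(M)$ in degree zero. After cancelling $\Dcris(M)$ and $\Dcris(M^*)^\vee$, the trivialization of (\ref{long}) becomes an isomorphism
$$\theta(M):\mathcal H(M)\isom\DdR(M),$$
which is independent of $\zeta$.

Put $\varepsilon(\eta,\zeta)=1$ if $\eta$ is unramified, and $\varepsilon(\eta,\zeta)=\eta(p)^m\sum_{a\in(\mathbb Z/p^m)^\times}\eta(a)^{-1}\zeta_{p^m}^a$ if $\eta$ has conductor $p^m>1$. These Gauss sums satisfy
\begin{equation}\label{gauss}
\varepsilon(\eta,\zeta^a)=\eta(a)\varepsilon(\eta,\zeta),\qquad \varepsilon(\eta,\zeta)\,\varepsilon(\eta^{-1}|x|,\zeta^{-1})=1 .
\end{equation}
So $d_{\delta,\zeta}=\varepsilon(\eta,\zeta)^{-1}t^{-k}\e_\delta$ is a basis of $\DdR(M)$. Put $\Gamma^*(k)=(k-1)!$ for $k\geq1$, and $\Gamma^*(k)=(-1)^k/(-k)!$ for $k\leq0$. The de Rham $\varepsilon$-isomorphism is
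$$\varepsilon^{\dR}_{L,\zeta}(M):\mathcal H(M)\xrightarrow{\theta(M)}\DdR(M)\xrightarrow{\Gamma^*(k)d_{\delta,\zeta}\mapsto\e_\delta}\LL(M).$$

Every de Rham module of rank one is $M$ or $M^*$ for some $M$ of weight $k\leq0$. For such $M$ put $D=\Dcris(M)$ and $s=\det(1-\varphi\mid D)$. Define
$$\Exp:\DdR(M^*)\to\HH^1(M^*)$$
to be $\exp$ if $\eta$ is ramified and $-\exp_f$ if $\eta$ is unramified. Let $\Exp^\vee:\HH^1(M)\to\DdR(M)$ be its transpose. The use of $\exp_f$ allows us to include $M^*=\R_L(x^{1-k})$, for which $\exp$ vanishes.

\begin{lemma}\label{short}
For $k\leq0$, the isomorphisms $\theta(M)$ and $\theta(M^*)$ are those defined by the sequences
\begin{gather}
0\to\HH^0(M)\to D\xrightarrow{s}D\xrightarrow{\exp_f}\HH^1(M)\xrightarrow{\Exp^\vee}\DdR(M)\to0,\label{seq1}\\
0\to\DdR(M^*)\xrightarrow{\Exp}\HH^1(M^*)\xrightarrow{\exp_f^\vee}D^\vee\xrightarrow{s}D^\vee\to\HH^2(M^*)\to0,\label{seq2}
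\end{gather}
with $\HH^1$ in odd degree. In particular, if $\delta\neq x^k$, then
$$\theta(M)=s\Exp^\vee,\qquad\theta(M^*)=(s\Exp)^{-1}.$$
\end{lemma}

\begin{proof}
For ramified $\eta$ these are the sequences (\ref{long}). Let $\eta$ be unramified. Let $d'$ be a basis of $D'=\Dcris(M^*)=t_{M^*}$, and write $(1-\varphi)d'=s'd'$. Taking $\tilde y=\varphi^nd'$ in (\ref{exp}) gives $\exp=s'\Exp$. The sequence (\ref{long}) for $M^*$ begins with $0\to D'\to D'\oplus t_{M^*}\to\HH^1(M^*)$. This part contributes the block
$$\Exp(d')\mapsto(-d',0),\qquad d'\mapsto(s'd',d')$$
to the representing map. It has the same determinant as $\Exp(d')\mapsto(0,d')$, $d'\mapsto(d',0)$. Cancelling $D'$ leaves (\ref{seq2}). The transposed computation gives (\ref{seq1}). Finally, $s=0$ only if $\delta=x^k$.
\end{proof}

\subsection{Formulation of the theorem}
We keep the numbering of the conditions in \cite[Conjecture 3.8]{Na17}. Condition (ii) concerns exact sequences and is empty in rank one.

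\begin{thm}\label{main}
There is a unique system of isomorphisms $\varepsilon_{B,\zeta}(N):\mathcal H(N)\isom\LL(N)$, for all pairs $(B,N)$ and all bases $\zeta$ of $\Zp(1)$, with the following properties.
\begin{itemize}
\item[(i)] It is compatible with isomorphisms and with continuous base change $B\to B'$.
\item[(iii)] $\varepsilon_{B,\zeta^a}(N)=\delta(a)\,\varepsilon_{B,\zeta}(N)$ for $a\in\Zp^\times$.
\item[(iv)] $\varepsilon_{B,\zeta}(N^*)(y)\cdot\varepsilon_{B,\zeta^{-1}}(N)(z)=\langle y,z\rangle\,\e_1$ for $y\in\mathcal H(N^*)$ and $z\in\mathcal H(N)$.
\item[(v)] $\varepsilon_{\Lambda,\zeta}(T)\otimes\mathrm{id}_A=\varepsilon_{A,\zeta}(\mathbf D_{\mathrm{rig}}(T\otimes_\Lambda A))$ for every continuous map $\Lambda\to A$.
\item[(vi)] $\varepsilon_{L,\zeta}(M)=\varepsilon^{\dR}_{L,\zeta}(M)$ for every de Rham module $M$ over $\R_L$.
\end{itemize}
\end{thm}

\section{Proof of the rank one case}

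\subsection{Construction of the $\varepsilon$-isomorphism}
Let $(B,N)$ be a pair such that $\LL(N)$ has a basis $\e_\delta$. Put
$$(\D,\D^+)=(M,M^+)\qquad\text{or}\qquad(\D,\D^+)=(\mathbf D(T),\Lambda[[\pi]]\e_\delta),$$
according to the kind of the pair. In both cases there is a natural map $\HH^1(\D)\to\HH^1(N)$. For $T$, it is the limit over $n$ of the isomorphisms of Theorem \ref{known}(3) for $T/\mathfrak m^nT$. Put
$$w_\zeta=\sum_{\sigma\in\Sigma}\sigma\bigl((1+\pi)^{-1}\e_\delta\bigr)\in\D^+\cap\D^{\psi=0}.$$
Thus $w_{\zeta^{-1}}=\sum_{\sigma\in\Sigma}\sigma((1+\pi)\e_\delta)$.

\begin{lemma}\label{inverse}
There is a unique $v_\zeta\in\D^{\psi=0}$ with $(\gamma-1)v_\zeta=w_\zeta$. It is fixed by $\Sigma$. If $B=\mathcal O_L$ or $B=L$, then $v_\zeta\in\mathcal E_L^\dagger\e_\delta$ and
\begin{equation}\label{key}
\Res\bigl((1+\pi)^{-1}\e_{\delta^*}\,v_{\zeta^{-1}}\bigr)=c^{-1}.
\end{equation}
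\end{lemma}

\begin{proof}
Suppose first that $B$ is a finite ring, and put $E=B((\pi))$. For large $n$ put $q=(p-1)p^{n-1}/|\Sigma|$ and $\tau=\gamma^q$. Then $\chi(\tau)=e^{p^nc}=1+p^nb$, where $b\to c$ as $n\to\infty$. Fix $n$ so large that $b=c$ and $\delta(\chi(\tau))=1$ in $B$, and $\tau(\pi)\equiv\pi \bmod\pi^3B[[\pi]]$. We have
$$\D^{\psi=0}=\bigoplus_{a\in(\mathbb Z/p^n)^\times}(1+\pi)^a\varphi^n(E)\e_\delta ,$$
and $\Gamma$ permutes the summands transitively. On the summand $a=1$,
$$(\tau-1)\bigl((1+\pi)\varphi^n(f)\e_\delta\bigr)=(1+\pi)\varphi^n(Sf)\e_\delta,\qquad Sf=(1+\pi)^b\tau(f)-f.$$
For every $i\in\mathbb Z$ we have $S(\pi^i)\in c\pi^{i+1}+\pi^{i+2}B[[\pi]]$. So $S$ maps $\pi^iB[[\pi]]$ bijectively onto $\pi^{i+1}B[[\pi]]$. Hence $\tau-1$ is bijective on $\D^{\psi=0}$, and so is its factor $\gamma-1$. Moreover $f=S^{-1}(1)$ lies in $c^{-1}\pi^{-1}+B[[\pi]]$, and
$$v_{\zeta^{-1}}=\sum_{\sigma\in\Sigma}\sum_{i=0}^{q-1}\sigma\gamma^i\bigl((1+\pi)\varphi^n(f)\e_\delta\bigr).$$
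This sum has one term in each summand. By (\ref{res}), only the term with $a=1$ contributes to (\ref{key}), and it contributes $\Res(f\e_1)=c^{-1}$.

Passing to the limit gives existence, uniqueness and (\ref{key}) for every $\Lambda$. For affinoid $B$, existence and uniqueness are Theorem \ref{known}(5). Uniqueness implies invariance under $\Sigma$. Finally, the equation for $v_\zeta$ involves only $\delta|_{\Zp^\times}$. If $B=\mathcal O_L$ or $L$, Theorem \ref{known}(5) provides a solution over $\mathcal E_L^\dagger$. By uniqueness it is the solution both over $\mathcal O_{\mathcal E,\mathcal O_L}$ and over $\R_L$. So (\ref{key}) holds for $B=L$ as well.
\end{proof}

For $\beta=\delta x^i$ or $\beta=\delta^*x^i$ with $i\geq0$, let $Z(\beta)\subset\mathrm{Spec}(B)$ be the common zero set of the elements $\beta(a)-1$, for $a\in\{p,\chi(\gamma)\}\cup\chi(\Sigma)$. It is empty for large $i$, since $\beta(p)-1$ is then a unit. Let $U$ be the open complement of all these sets. An $L$-valued point lies in $U$ if and only if neither $\delta$ nor $\delta^*$ specializes to some $x^{-i}$ with $i\geq0$. We call such points and characters \emph{generic}.

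\begin{lemma}\label{generic}
Over $U$, the complex $C(\D^+)$ is acyclic, and $C(N)$ is an invertible module placed in degree one.
\end{lemma}

\begin{proof}
There is a decomposition, stable under $\varphi$ and $\Gamma$,
\begin{equation}\label{decomp}
\D^+=\pi^n\D^+\oplus\bigoplus_{0\leq i<n}Bt^i\e_\delta ,
\end{equation}
such that $\sum_{j\geq0}\varphi^j$ converges on $\pi^n\D^+$. For $B=\Lambda$ take $n=1$, since $\varphi^j(\pi)\in(p,\pi)^{j}$. For $B=A$ take any $n$ with $\|\delta(p)\|<p^n$, since $|\varphi^j(\pi)|=O(p^{-j})$ on each closed disc of radius less than one. Thus $\varphi-1$ is bijective on $\pi^n\D^+$, and $C(\pi^n\D^+)$ is acyclic. The cohomology of $C(Bt^i\e_\delta)$ is killed by $\varphi-1$, $\gamma-1$ and $\sigma-1$ for $\sigma\in\Sigma$. So it is supported on $Z(\delta x^i)$.

By Theorem \ref{known}(1) and (4), $\HH^2(N)$ and $\HH^2(N^*)$ vanish over $U$. Duality and the Euler characteristic now give the second assertion.
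\end{proof}

\begin{defn}\label{defz}
The cochain $c\,(0,v_\zeta)$ is a $1$-cocycle of $C(\D)/C(\D^+)$, because $(\gamma-1)v_\zeta\in\D^+$. By Lemma \ref{generic}, its class lifts uniquely to $\HH^1(\D)$ over $U$. The image of this lift in $\HH^1(N)$ is a section $z_\zeta(N)$ of $\mathcal H(N)$ over $U$.
\end{defn}

Explicitly, after localizing at a point of $U$ we can find $u,u'\in(\D^+)^\Sigma$ such that
\begin{equation}\label{z}
(\varphi-1)u=w_\zeta+(\gamma-1)u',\qquad\text{and then}\quad z_\zeta(N)=c\,[u,\,v_\zeta+u'].
\end{equation}
It follows that the value of $z_\zeta(N)$ at a generic point $B\to L$ is the class $z_\zeta(\R_L(\delta))$ of the specialized character. For $B=\Lambda$ this uses Theorem \ref{known}(3), which applies because the specialized cocycle has coefficients in $\mathcal E_L^\dagger$ by Lemma \ref{inverse}.

We call a pair \emph{universal} if it is given by the tautological character over one of the following rings.
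\begin{itemize}
\item The ring of functions on $W_r\times V$. Here $W_r$ is the space of characters of $\Zp^\times$ with $|\delta(1+2p)-1|\leq r$, where $r\in p^{\mathbb Q}$ and $1/p\leq r<1$. The factor $V\subset\mathbb G_m^{\mathrm{an}}$ is an affinoid subdomain, with coordinate $Y=\delta(p)$.
\item The ring $\Lambda_m=\Zp[[\Zp^\times\times\mathbb Z/m\times\Zp]]$ with $m$ prime to $p$. Here $\mathbb Z/m\times\Zp$ is viewed as a completion of $p^{\mathbb Z}\subset\Qp^\times$.
\end{itemize}
The dual of a universal pair is universal. Every pair is obtained from a universal pair of the same kind by base change and tensoring with an invertible module.

A \emph{test point} is an $L$-valued point at which $\delta=x^k\mu_\lambda$ with $k\in\mathbb Z$ and $\lambda\notin p^{\mathbb Z}$. Test points are generic. They are dense in a universal pair, in the sense that an element of $B$ vanishing at all of them is zero. Indeed, $W_r$ is a finite union of closed discs, each containing infinitely many $x^k$, and $\Lambda_m$ embeds in a finite product of rings $\mathcal O_L[[X_1,X_2]]$. One concludes by Weierstrass preparation, one variable at a time. The same argument applies if we allow only $k\leq0$, or only $k\geq1$.

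For a universal pair, $B$ is Cohen--Macaulay and the complement of $U$ has codimension at least two. In the first case the complement is a finite subset of a smooth surface. In the second case it is finite over $\Zp$, while $\Lambda_m$ is finite free over $\Zp[[X_1,X_2]]$. By the algebraic Hartogs lemma, $z_\zeta(N)$ extends uniquely to an element
$$z_\zeta(N)\in\mathcal H(N).$$

\begin{prop}\label{duality}
For a universal pair one has $\langle z_\zeta(N^*),z_{\zeta^{-1}}(N)\rangle=1$. Consequently $z_\zeta(N)$ is a basis of $\mathcal H(N)$ for every $\zeta$.
\end{prop}

\begin{proof}
It is enough to prove the equality at a test point. There $\varphi-1$ is bijective on $M^+$ and on $(M^*)^+$, by (\ref{decomp}). So we can write
$$z_\zeta(M^*)=c\,[u^*,v^*],\qquad z_{\zeta^{-1}}(M)=c\,[u,v].$$
Here $v^*,w^*$ denote the elements $v_\zeta,w_\zeta$ of $M^*$, and $v,w$ the elements $v_{\zeta^{-1}},w_{\zeta^{-1}}$ of $M$, and $(\varphi-1)u^*=w^*$. By (\ref{res}), $\Res(\varphi(f)g)=0$ whenever $\psi(g)=0$. Hence
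$$\Res\bigl(u^*\gamma(v)-v^*\varphi(u)\bigr)=\Res\bigl((u^*-\varphi u^*)\gamma(v)\bigr)=-\Res\bigl(w^*(v+w)\bigr).$$
The power series $w^*w$ has no residue. Since $v$ is fixed by $\Sigma$, (\ref{key}) gives $\Res(w^*v)=|\Sigma|/c$. By (\ref{trace}), the pairing is $c^2\cdot(c|\Sigma|)^{-1}\cdot|\Sigma|/c=1$.
\end{proof}

\begin{defn}
For a universal pair, $\varepsilon_{B,\zeta}(N)$ is the isomorphism $z_\zeta(N)\mapsto\e_\delta$. For any pair, write $N\cong(N_0\widehat\otimes_{B_0}B)\otimes_BI$, with $(B_0,N_0)$ universal of the same kind and $I$ invertible. As the Euler characteristic is $-1$, we have $\mathcal H(N)=\mathcal H(N_0)\otimes_{B_0}I$. Also $\LL(N)=\LL(N_0)\otimes_{B_0}I$. We put $\varepsilon_{B,\zeta}(N)=\varepsilon_{B_0,\zeta}(N_0)\otimes\mathrm{id}_I$.
\end{defn}

The choices do not matter. An automorphism of $N$ is a scalar, and it acts on $\mathcal H(N)$ and on $\LL(N)$ by that scalar. Two universal pairs of the same kind overlap in a universal pair, where the two isomorphisms agree because they agree at test points.

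Condition (i) now holds by construction, and (iv) is Proposition \ref{duality}. For (v) we may take $\Lambda=\Lambda_m$. A continuous map $\Lambda_m\to A$ factors through the universal ring of $W_r\times\{|Y^m-1|\leq r\}$ for some $r$. Over that ring, both sides of (v) send $z_\zeta(\R_L(\delta))$ to $\e_\delta$ at each test point. So they are equal.

\subsection{Verification of the conditions (vi), (iii) and of uniqueness}
Let $M=\R_L(\delta)$ with $\delta=\eta x^k$ and $k\leq0$. We prove (vi) for $M$ and $M^*$ together.

For $n\geq0$ and $a\in M^+$, define $r_n(a)\in\DdR(M)$ by taking the term of $\iota_n(a)$ in $L_nt^{-k}\e_\delta$ and averaging it over $\Gamma$, which acts on this space through a finite quotient. The map $r_n$ is $\Gamma$-invariant, and
$$r_{n+1}\circ\varphi=r_n,\qquad r_0\circ\varphi=\eta(p)\,r_0 .$$
The coefficient of $t^{-k}$ in $e^{-t}$ is $\Gamma^*(k)$. Therefore
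\begin{equation}\label{taylor}
r_n(w_\zeta)=|\Sigma|\,\Gamma^*(k)\,\eta(p)^{-n}\Bigl(\int_{\Zp^\times}\eta(a)\zeta_{p^n}^{-a}\,d^\times a\Bigr)t^{-k}\e_\delta ,
\end{equation}
where the integral is the average over $\Zp^\times$.

\begin{lemma}\label{dualexp}
Let $(a,b)$ be a $1$-cocycle of $M$ with $a\in M^+$ and $(\varphi-1)a\in Lw_\zeta+(\gamma-1)M^+$. Then
$$-c\,|\Sigma|\,\Exp^\vee[a,b]=\begin{cases}(1-p^{-1})\,r_n(a)\quad(n\gg0)&\text{if $\eta$ is ramified,}\\ r_0(a)&\text{if $\eta$ is unramified.}\end{cases}$$
\end{lemma}

\begin{proof}
Take $y\in\DdR(M^*)$, $y'\in\Dcris(M^*)$ and $\tilde y$ as in (\ref{exp}), with $n$ so large that $b$ converges for $|\zeta_{p^n}-1|<|\pi|<1$. By (\ref{leibniz}), the cup product of the cocycle (\ref{exp}) with $(a,b)$ is
$$F=(\gamma-1)(\tilde yb)-(\varphi-1)(\tilde ya)-\varphi^n(y')\varphi(a).$$
It is analytic in the same region, so $\Res F=\Res_nF$. Put $R_m=\Res_m(\varphi^m(y')a)$. By (\ref{res}) and $\Gamma$-invariance,
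$$\Res F=(\Res_n-\Res_{n-1})(\tilde ya)-R_{n-1}.$$

The first term is the sum of the residues of $\tilde ya$ at the conjugates of $\zeta_{p^n}-1$. Since $\iota_n(t)=p^{-n}t$, it is $p^{-n}\mathrm{Tr}_{L_n/L}$ of the coefficient of $t^{-1}\e_1$ in $y\,\iota_n(a)$. This equals $(1-p^{-1})[y,r_n(a)]_{\dR}$.

For $m\geq1$ we have $R_{m-1}-R_m=\Res_m(\varphi^m(y')\cdot(\varphi-1)a)$. This vanishes: $w_\zeta$ contributes zero by (\ref{res}), and $(\gamma-1)M^+$ contributes zero because $\Gamma$ fixes $y'$. So $R_{n-1}=R_0=[y',r_0(a)]_{\dR}$. We obtain
\begin{align}
-c\,|\Sigma|\,\langle\exp(y),[a,b]\rangle&=(1-p^{-1})[y,r_n(a)]_{\dR},\label{kato}\\
-c\,|\Sigma|\,\langle-\exp_f(y'),[a,b]\rangle&=[y',r_0(a)]_{\dR},\notag
\end{align}
which proves the lemma.
\end{proof}

\subsubsection{The condition \textup{(vi)} in the generic case}
For $\delta\neq x^k$, condition (vi) for $M$ and $M^*$ is the following statement.

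\begin{prop}\label{reciprocity}
If $k\leq0$ and $\delta\neq x^k$, then for every $\zeta$
$$\theta(M)(z_\zeta(M))=\Gamma^*(k)\,d_{\delta,\zeta},\qquad\theta(M^*)(z_\zeta(M^*))=\Gamma^*(1-k)\,d_{\delta^*,\zeta}.$$
\end{prop}

\begin{proof}
Write $z_\zeta(M)=c\,[u,v_\zeta+u']$ as in (\ref{z}). Then $r_m((\varphi-1)u)=r_m(w_\zeta)$ for all $m$. We use Lemmas \ref{short} and \ref{dualexp}.

If $\eta$ is unramified, then $-s\,r_0(u)=r_0(w_\zeta)$. By (\ref{taylor}),
$$\theta(M)(z_\zeta(M))=|\Sigma|^{-1}r_0(w_\zeta)=\Gamma^*(k)\,t^{-k}\e_\delta .$$
If $\eta$ is ramified, then $s=1$ and $r_0=0$. Summing the relations $r_{m-1}(u)-r_m(u)=r_m(w_\zeta)$, we get for large $n$
$$\theta(M)(z_\zeta(M))=\frac{1-p^{-1}}{|\Sigma|}\sum_{m=1}^nr_m(w_\zeta).$$
By (\ref{taylor}), the $m$-th term is a multiple of a Gauss sum which vanishes unless $p^m$ is the conductor of $\eta$. The remaining term gives $\Gamma^*(k)\,\varepsilon(\eta^{-1}|x|,\zeta^{-1})\,t^{-k}\e_\delta$. By (\ref{gauss}) this is $\Gamma^*(k)\,d_{\delta,\zeta}$.

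For the second formula put $y=\theta(M^*)(z_\zeta(M^*))$, so that $z_\zeta(M^*)=s\Exp(y)$. Proposition \ref{duality} and the first formula for $\zeta^{-1}$ give
$$1=\langle s\Exp(y),z_{\zeta^{-1}}(M)\rangle=\Gamma^*(k)\,[y,d_{\delta,\zeta^{-1}}]_{\dR}.$$
By (\ref{gauss}) we have $[d_{\delta^*,\zeta},d_{\delta,\zeta^{-1}}]_{\dR}=(-1)^k$. Since $\Gamma^*(k)\Gamma^*(1-k)=(-1)^k$, the formula follows.
\end{proof}

\subsubsection{The condition \textup{(vi)} in the exceptional case}
It remains to treat $\delta=x^k$ with $k\leq0$, and its dual. Put
$$A=L\langle(Y-1)/p\rangle,\qquad \M=\R_A(x^k\mu_Y),$$
and let $M_\lambda$ be the fibre of $\M$ at $Y=\lambda$. It is generic for $\lambda\neq1$.

\begin{prop}\label{continuity}
The de Rham $\varepsilon$-isomorphisms of all the $M_\lambda$, including $M_1$, are the fibres of one isomorphism $\mathcal H(\M)\isom\LL(\M)$. The same holds for $\M^*$.
\end{prop}

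\begin{proof}
Write $\delta=x^k\mu_Y$, $s=1-Y$, $d=t^{-k}\e_\delta$ and $d'=t^{k-1}\e_{\delta^*}$. All the $\varepsilon$-constants are $1$, so it suffices to interpolate $\theta$.

In (\ref{decomp}), $\varphi-1$ acts on $At^i\e_\delta$ by $Yp^{i+k}-1$. This is a unit for $i\neq-k$, and is $-s$ for $i=-k$. So there is a unique $u\in\M^+$ with $(\varphi-1)u=sw_\zeta$. It is fixed by $\Sigma$, and its component along $d$ is minus that of $w_\zeta$. By Lemma \ref{dualexp} and (\ref{taylor}), the cocycles $h=c\,(u,sv_\zeta)$ and $(0,d)$ satisfy, at every $\lambda$,
\begin{equation}\label{h}
\Exp^\vee[h]=\Gamma^*(k)\,d,\qquad\Exp^\vee[0,d]=0 .
\end{equation}
At $\lambda=1$ we have $\exp_f(d)=[0,d]$, by (\ref{exp}) with $\tilde y=0$. This class is nonzero, because $\varphi-1$ kills $M_1^\Gamma=Ld$.

\emph{The module $\M$.} Let $P=[A\xi_0\to A\xi_1\oplus A\xi_2]$ in degrees $0,1$, with differential $\xi_0\mapsto s\xi_1$. Define a map of complexes $P\to C(\M)$ by
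$$\xi_0\mapsto d,\qquad\xi_1\mapsto(0,-d),\qquad\xi_2\mapsto h .$$
The cohomology of $M_\lambda$ has dimensions $(0,1,0)$ for $\lambda\neq1$ and $(1,2,0)$ for $\lambda=1$. By the preceding paragraph, the map is a quasi-isomorphism on every fibre. Since both complexes are perfect, it is a quasi-isomorphism. We claim that every $\theta(M_\lambda)$ is represented by
\begin{equation}\label{rep1}
(\xi_1,\xi_2)\mapsto(\xi_0,\ \Gamma^*(k)d).
\end{equation}
For $\lambda\neq1$, Lemma \ref{short} shows that it is represented by $(\xi_1,\xi_2)\mapsto(s^{-1}\xi_0,\,s\Gamma^*(k)d)$, which has the same determinant. For $\lambda=1$, write $\underline d$ for $d$ regarded as an element of $D$. The sequence (\ref{seq1}) gives
$$(\xi_1,\xi_2,\underline d)\mapsto(-\underline d,\ \Gamma^*(k)d,\ \xi_0).$$
This has the same determinant as $(\xi_1,\xi_2,\underline d)\mapsto(\xi_0,\Gamma^*(k)d,\underline d)$. Cancelling $D$ gives (\ref{rep1}).

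\emph{The module $\M^*$.} Let $Q=[A\xi_1'\oplus A\xi_2'\to A\xi_0']$ in degrees $1,2$, with differential $\xi_1'\mapsto s\xi_0'$, $\xi_2'\mapsto0$. Define $C(\M^*)\to Q$ in degrees one and two by
$$y\mapsto\tr\bigl((0,-d)\cup y\bigr)\xi_1'+\tr(y\cup h)\,\xi_2',\qquad f\mapsto\tr(d\cdot f)\,\xi_0'.$$
Here $(0,-d)\cup(a,b)=d\,\varphi(a)$. Coboundaries in degree one go to zero, by (\ref{leibniz}) and the invariance of $\tr$ under $\varphi$ and $\gamma$. The same invariance gives
$$\tr\bigl(d\cdot((\varphi-1)a-(\gamma-1)b)\bigr)=s\tr(d\,\varphi(a)).$$
So this is a map of complexes. On the cohomology of a fibre it is given by pairing with a basis of the cohomology of $M_\lambda$. By Tate duality it is therefore a quasi-isomorphism. By (\ref{h}), it sends $\Exp(d')$ to $\Gamma^*(k)\xi_2'$ on each fibre. We claim that every $\theta(M_\lambda^*)$ is represented by
\begin{equation}\label{rep2}
(\xi_1',\xi_2')\mapsto(\xi_0',\ \Gamma^*(k)^{-1}d').
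\end{equation}
For $\lambda\neq1$, it is represented by $(\xi_1',\xi_2')\mapsto(s\xi_0',\,s^{-1}\Gamma^*(k)^{-1}d')$, which has the same determinant. For $\lambda=1$ we have $\exp_f^\vee(\xi_1')=-\underline d^\vee$, and $\underline d^\vee$ maps to $\xi_0'\in\HH^2(M_1^*)$. So (\ref{seq2}) gives
$$(\xi_1',\xi_2',\underline d^\vee)\mapsto(-\underline d^\vee,\ \Gamma^*(k)^{-1}d',\ \xi_0').$$
Cancelling $D^\vee$ as before gives (\ref{rep2}).

The maps (\ref{rep1}) and (\ref{rep2}) are defined over $A$, which proves the proposition.
\end{proof}

By Proposition \ref{reciprocity}, the isomorphisms of Proposition \ref{continuity} agree with $\varepsilon_{A,\zeta}(\M)$ and $\varepsilon_{A,\zeta}(\M^*)$ at every $\lambda\neq1$. A nonzero element of $A$ has finitely many zeros, so they also agree at $\lambda=1$. This completes the proof of (vi).

\subsubsection{The condition \textup{(iii)} and uniqueness}
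By (\ref{gauss}) we have $d_{\delta,\zeta^a}=\delta(a)^{-1}d_{\delta,\zeta}$. So (vi) implies (iii) at test points. By density, (iii) holds for universal pairs, and hence for all pairs.

Any system satisfying (i), (v) and (vi) agrees with ours at test points, hence on universal pairs. By (i) it agrees with ours whenever $\LL(N)$ is free. This is always the case for $B=\Lambda$, and it is the case on a finite affinoid covering for $B=A$. So the two systems are equal, and Theorem \ref{main} is proved. \qed

\begin{rem}\label{sign}
We return to the sign of the trace. For $M=\R_{\Qp}$, formula (\ref{kato}) gives $\langle\exp(t^{-1}\e_1),[\log\chi(\gamma),0]\rangle=-1$. In terms of the Kummer map $\kappa$, this says that $\langle\kappa(a),\log\chi\rangle=-\log a$ for $a\in\Zp^\times$. So (\ref{trace}) is indeed Tate's trace, with the sign opposite to that in the appendix of \cite{Na17}.

Replacing $\tr$ by $-\tr$ negates the arrow out of $\HH^1(M)$ and the arrow into $\HH^2(M)$ in (\ref{long}). It therefore multiplies $\varepsilon^{\dR}_{L,\zeta}(M)$ by $(-1)^{\dim\DdR^0(M)}$. It also negates the pairing in (iv). With these two factors inserted in (vi) and (iv), Theorem \ref{main} holds for the other normalization. The factor in (vi) cannot be omitted, because the test points with $k\leq0$ and those with $k\geq1$ are both dense.

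The same sign is visible in the proof of \cite[Proposition 4.16]{Na17}, where one of the two squares comparing weights $0$ and $1$ carries a minus sign and the other does not. For the two conventions for the dual exponential in the literature, see \cite[\S1.4]{SV}.
\end{rem}

\end{document}
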